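# A short proof that viscous Hamilton–Jacobi equations need not homogenize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Fermanian and Ziliotto proved that stochastic homogenization can fail for a viscous Hamilton–Jacobi equation with a nonconvex Hamiltonian. We give a short, self-contained proof. Their multiscale environment is replaced by one explicit formula involving two Poisson processes on the line. The proof consists of a Borel–Cantelli argument for independent events, a union bound and one barrier inequality. It also gives the exact lower and upper limits, and it extends to every strict saddle point in every dimension.

## 1. Introduction

Consider the problem

$$
u^\varepsilon_t+h(Du^\varepsilon)-\varepsilon\Delta u^\varepsilon=c(x/\varepsilon)\quad\text{in }(0,\infty)\times\mathbb R^n,\qquad u^\varepsilon(0,\cdot)=0, \tag{1}
$$

where $c$ is a bounded, Lipschitz, stationary ergodic random field. A *solution* means a continuous viscosity solution that is bounded on each strip $[0,T]\times\mathbb R^n$. For Lipschitz $h$, existence and uniqueness are standard; see [1] for the general theory.

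### Known results

For convex $h$ with the usual growth conditions, (1) homogenizes (Lions–Souganidis [7], Kosygina–Rezakhanlou–Varadhan [5]). In particular, $u^\varepsilon(1,0)$ converges almost surely. Ziliotto [8] showed that homogenization can fail for nonconvex first-order equations. Feldman and Souganidis [3] extended his example to all coercive Hamiltonians with a strict saddle point. The viscous case was settled as follows.

> **Theorem (Feldman–Fermanian–Ziliotto [2, Theorem 1]).** In dimension $n=2$ there are a Lipschitz coercive $h$ and a bounded, Lipschitz, stationary ergodic $c$ for which (1) does not homogenize.

Their quantitative statement [2, Theorem 2] gives, for each $\eta\in(0,\frac12)$, a 1-Lipschitz field with $|c|\le\frac12$ such that, almost surely,

$$
\liminf_{\varepsilon\to0}u^\varepsilon(1,0)\le-\tfrac12+\eta,\qquad \limsup_{\varepsilon\to0}u^\varepsilon(1,0)\ge\tfrac12-\eta. \tag{2}
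$$

Recently Jin [4] used the environment of [3] to construct a quasiconvex viscous counterexample.

The examples in [2, 3, 4, 8] all rest on versions of one environment. Horizontal and vertical channels of infinitely many sizes are scattered at random, and conflicts are resolved in favour of the longer channel. One must then show that some channels escape all the larger ones.

### The new example

Let $\Pi_1,\Pi_2$ be independent Poisson point processes of intensity $\frac12$ on $\mathbb R$. Put $d_i(s)=\operatorname{dist}(s,\Pi_i)$ and $\chi(r)=\max(-1,\min(r,1))$. Define

$$
\boxed{\,c(x_1,x_2)=\tfrac12\,\chi\big(d_1(x_1)-d_2(x_2)\big).\,} \tag{3}
$$

As in [2], let $h:\mathbb R^2\to\mathbb R$ be a continuous function with

$$
h(p)=|p_2|-|p_1|\qquad\text{for }p\in[-2,2]^2. \tag{4}
$$

**Theorem 1.** *The field (3) is 1-Lipschitz, satisfies $|c|\le\frac12$, and is stationary and ergodic under the translations of $\mathbb R^2$. If $h$ satisfies (4), then almost surely the solutions of (1) satisfy*

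$$
\liminf_{\varepsilon\to0}u^\varepsilon(1,0)=-\tfrac12,\qquad \limsup_{\varepsilon\to0}u^\varepsilon(1,0)=\tfrac12 .
$$

The Hamiltonian $h(p)=|p_2|-|p_1|+2(\|p\|_\infty-2)_+$ is Lipschitz and coercive. So Theorem 1 contains the theorem of [2], and it improves (2) to $\eta=0$. The superlinear Hamiltonians used in [2] also satisfy (4).

### What is borrowed and what is new

The idea that long horizontal and vertical channels prevent averaging is due to Ziliotto [8]. The Hamiltonian (4), its symmetry, and the form $\text{const}\cdot t+tf(x_1)+g(x_2)$ of the barrier come from [2].

The main new ingredient is the field (3). A channel is now just an unusually long gap in one of the two Poisson processes. The table lists the resulting simplifications, together with that of the barrier.

| Step | Earlier proofs | This proof |
|---|---|---|
| Environment | Infinitely many generations of channels, overwriting or deletion rules, then Lipschitz regularization [2, 3, 8] | Formula (3) |
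| An unbroken channel | An infinite product over all larger generations [2, 8] | A union bound on the line |
| Probability one | Positive probability upgraded by ergodicity [2, 8], or a Borel–Cantelli theorem for mixing sequences [3] | Borel–Cantelli for independent events |
| Viscous barrier | Gaussian distribution functions and four cases [2] | Two square roots and one inequality |

Section 2 is the entire proof of Theorem 1. Section 3 contains two complements. The first is a proof of the extension to general saddle points, which is stated without proof in [2]. The second is a short derivation of (2) for the original field of [2].

## 2. Proof of Theorem 1

### The field

Each $d_i$ is 1-Lipschitz, so $c$ is 1-Lipschitz. Clearly $|c|\le\frac12$. A translation of $\mathbb R^2$ shifts $\Pi_1$ and $\Pi_2$ separately, so $c$ is stationary.

For ergodicity, recall that a homogeneous Poisson process on $\mathbb R$ is ergodic under shifts [6, Chapter 8]. Let $E$ be an event invariant under all translations of $\mathbb R^2$. For each fixed $\Pi_2$, it is a shift-invariant event for $\Pi_1$, so $\mathbb P(E\mid\Pi_2)\in\{0,1\}$. This conditional probability is a shift-invariant function of $\Pi_2$, hence almost surely constant. Thus $\mathbb P(E)\in\{0,1\}$.

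### Long gaps

**Lemma 2.** *Let $K\ge1$ be an integer. Almost surely there are arbitrarily large $z>0$ such that*

$$
d_2(z)\ \ge\ K+1+\max_{|s|\le K^2z}d_1(s). \tag{5}
$$

*Proof.* Let $z_j$ be the midpoint and $r_j=d_2(z_j)$ the half-length of the $j$-th gap between positive points of $\Pi_2$. The $r_j$ are independent, with $\mathbb P(r_j>r)=e^{-r}$ for $r\ge0$. By the law of large numbers, $z_j/j\to2$. Since $\sum 1/(j\log j)=\infty$, the second Borel–Cantelli lemma gives $e^{r_j}>j\log j$ infinitely often. Hence

$$
\liminf_{j\to\infty}z_je^{-r_j}=0\qquad\text{almost surely.}
$$

The function $d_1$ is 1-Lipschitz, and $\mathbb P(d_1(s)>r)\le e^{-r}$ for all $s,r\in\mathbb R$. A union bound over the integers in $[-L,L]$ therefore gives

$$
\mathbb P\Big(\max_{|s|\le L}d_1(s)>r\Big)\le(2L+1)\,e^{1-r}. \tag{6}
$$

Now condition on $\Pi_2$. By (6) and independence, (5) fails at $z=z_j$ with probability at most $(2K^2z_j+1)e^{K+2-r_j}$. This tends to zero along a subsequence. So, for every $N$, the probability that (5) fails at all $z_j$ with $j\ge N$ is zero. ∎

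### The barrier

The rescaled function $u(t,x)=\varepsilon^{-1}u^\varepsilon(\varepsilon t,\varepsilon x)$ solves

$$
u_t+h(Du)-\Delta u=c(x),\qquad u(0,\cdot)=0, \tag{7}
$$

and $u^\varepsilon(1,0)=u(T,0)/T$ with $T=1/\varepsilon$. The estimates below hold for every solution of (7).

We need only the elementary form of the comparison principle, valid for continuous $h$ in any dimension.

**Comparison.** *Let $w$ be smooth on $[0,T]\times\mathbb R^n$ and bounded below, with $Dw$ bounded. If $w(0,\cdot)\ge0$ and $w_t+h(Dw)-\Delta w\ge c$, then $u\le w$.*

To see this, fix $\gamma>0$. For small $\delta>0$, the function $W=w+\gamma/(T-t)+\delta\sqrt{1+|x|^2}$ satisfies the differential inequality strictly, because $h$ is uniformly continuous on bounded sets. The function $u-W$ attains its maximum on $[0,T)\times\mathbb R^n$. By the definition of a viscosity subsolution, it can do so only at $t=0$, where it is negative. Let $\delta\to0$ and then $\gamma\to0$, and use continuity at $t=T$.

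**Lemma 3.** *Let $h$ satisfy (4), and let $L,R>0$ and $z\in\mathbb R$. Let $c\le\frac12$ be any continuous function that equals $-\frac12$ on the rectangle*

$$
Q=\{|x_1|\le L,\ |x_2-z|\le R\}.
$$

*Then, for $0<T\le L$, every solution of (7) satisfies*

$$
\frac{u(T,0)}{T}\le-\frac12+\frac{2T+1}{L}+\frac2R+\frac{2(R+|z|)}{T}.
$$

*Proof.* Put $\theta=2T/L+2/R$ and

$$
w(t,x)=\big(\theta-\tfrac12\big)t+t f(x_1)+g(x_2),\qquad f(s)=\frac{\sqrt{1+s^2}}{L},\qquad g(s)=2\sqrt{R^2+(s-z)^2}.
$$

We have $|f'|\le1/L$, $f''\le 1/L$, $|g'|\le2$ and $g''\le2/R$. For $0\le t\le T$, it follows that $Dw\in[-2,2]^2$ and

$$
w_t+h(Dw)-\Delta w=-\tfrac12+f+|g'|+\big(\theta-t|f'|-tf''-g''\big)\ \ge\ -\tfrac12+f+|g'|\ \ge\ c .
$$

The last inequality is clear on $Q$. Outside $Q$ it holds because $f\ge1$ or $|g'|\ge1$. Comparison gives $u(T,0)\le w(T,0)$. The claim follows since $f(0)=1/L$ and $g(0)\le2(R+|z|)$. ∎

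### Conclusion

Almost surely, Lemma 2 holds for all integers $K\ge1$ at once. Let $z>0$ satisfy (5). Since $d_2$ is 1-Lipschitz, we have $d_1(x_1)-d_2(x_2)\le-1$, and hence $c=-\frac12$, on the rectangle $\{|x_1|\le K^2z,\ |x_2-z|\le K\}$. Lemma 3 with $R=K$, $T=Kz$ and $L=K^2z$ gives

$$
\frac{u(T,0)}{T}\le-\frac12+\frac6K+\frac3z .
$$

Let $z\to\infty$ and then $K\to\infty$. This gives the first inequality below, and comparison with $w=t/2$ gives the second:

$$
\liminf_{\varepsilon\to0}u^\varepsilon(1,0)\le-\tfrac12,\qquad u^\varepsilon(1,0)\le\tfrac12\quad\text{for all }\varepsilon>0. \tag{8}
$$

Finally, $-u^\varepsilon(t,x_2,x_1)$ solves (1) with Hamiltonian $-h(-p_2,-p_1)$ and potential $-c(x_2,x_1)$. This Hamiltonian again satisfies (4). This potential is (3) with $\Pi_1$ and $\Pi_2$ exchanged. So (8) also holds with $-u^\varepsilon(1,0)$ in place of $u^\varepsilon(1,0)$, and Theorem 1 follows. ∎

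## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1. Strict saddle points in any dimension

Following [3], we say that $h$ has a *strict saddle point* at $p_0$ if there are $\rho>0$ and an orthogonal splitting $\mathbb R^n=V_1\oplus V_2$ into nonzero subspaces such that

$$
h(p_0+p)<h(p_0)<h(p_0+q)\qquad\text{for }p\in V_1,\ q\in V_2,\ 0<|p|,|q|\le\rho .
$$

**Theorem 4.** *Let $h:\mathbb R^n\to\mathbb R$ be Lipschitz, with a strict saddle point at $p_0$. There are $a>0$ and a Lipschitz, stationary ergodic field $c$ with $|c|\le a$ for which the following holds. If $u^\varepsilon$ solves the equation in (1) with initial datum $p_0\cdot x$, and $u^\varepsilon-p_0\cdot x$ is bounded on strips, then almost surely*

$$
\liminf_{\varepsilon\to0}u^\varepsilon(1,0)=-h(p_0)-a,\qquad\limsup_{\varepsilon\to0}u^\varepsilon(1,0)=-h(p_0)+a .
$$

*Proof.* Subtract $p_0\cdot x-th(p_0)$ from the solution and rotate the coordinates. We may then assume that $p_0=0$, $h(0)=0$, and the splitting is $x=(x',x'')\in\mathbb R^m\times\mathbb R^{n-m}$. By compactness, there is $a>0$ such that

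$$
h(p,0)\le-2a\quad\text{and}\quad h(0,q)\ge2a\qquad\text{whenever }\rho/2\le|p|,|q|\le\rho.
$$

Take independent Poisson processes $\Pi_1,\dots,\Pi_n$ of intensity $\frac12$, with distance functions $d_i$. Set

$$
A(x')=\min_{i\le m}d_i(x_i),\qquad B(x'')=\min_{i>m}d_i(x_i),\qquad c=a\,\chi(A-B).
$$

This field is Lipschitz and stationary. It is ergodic by the argument of Section 2, applied one coordinate at a time.

*Long gaps.* Fix an integer $M\ge1$. Consider the event that each of $\Pi_{m+1},\dots,\Pi_n$ has a gap with index in $(N,2N]$ and half-length greater than $\log N+M$. Its probability is

$$
\big(1-(1-e^{-M}/N)^N\big)^{n-m}\ \ge\ \big(1-\exp(-e^{-M})\big)^{n-m}>0. \tag{9}
$$

For $N=1,2,4,\dots$ these events are independent, so almost surely infinitely many occur. When one occurs, the midpoints of these gaps form a point $z\in\mathbb R^{n-m}$ with $B(z)>\log N+M$. By the law of large numbers, $N\le|z|\le5nN$ for large $N$. Hence $|z|e^{-B(z)}\le5ne^{-M}$.

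Since $M$ is arbitrary, there is almost surely a sequence of points $z$, depending only on $\Pi_{m+1},\dots,\Pi_n$, with $|z|\to\infty$ and $|z|e^{-B(z)}\to0$. Note that $A(x')\le d_1(x_1)$ and that $B$ is 1-Lipschitz. Applying (6) exactly as in Lemma 2, we obtain almost surely, for every integer $K\ge1$, points $z$ of arbitrarily large norm such that

$$
c=-a\quad\text{on}\quad Q=\{|x'|\le K^2|z|,\ |x''-z|\le K\}.
$$

*The barrier.* Put $T=K|z|$, $L=K^2|z|$ and $w=(\theta-a)t+tf(x')+g(x'')$, where

$$
f=\frac{2a}{L}\sqrt{1+|x'|^2},\qquad g=\rho\sqrt{K^2+|x''-z|^2},\qquad\theta=\frac{2a\operatorname{Lip}(h)+n(2a+\rho)}{K}.
$$

For $0\le t\le T$ we have $|tDf|\le2a/K$ and $\Delta w\le n(2a+\rho)/K$. Therefore

$$
w_t+h(Dw)-\Delta w\ \ge\ -a+f+h(0,Dg)\ \ge\ c .
$$

For the last inequality, note that $f\ge0$, and that $h(0,Dg)\ge0$ because $|Dg|\le\rho$. Outside $Q$, either $f\ge2a$, or $|Dg|\ge\rho/2$ and so $h(0,Dg)\ge2a$.

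Comparison gives $u(T,0)/T\le-a+\theta+\rho/K+O(1/|z|)$. Letting $|z|\to\infty$ and then $K\to\infty$ yields $\liminf u^\varepsilon(1,0)\le-a$. Comparison with $w=at$ gives $u^\varepsilon(1,0)\le a$. The same argument applies to $-u^\varepsilon$, with Hamiltonian $-h(-p)$ and the two blocks of coordinates exchanged. This completes the proof. ∎

### 3.2. The original environment

Lemma 3 also yields [2, Theorem 2] for the particular field constructed there, with the same constants. Let $\eta\in(0,\frac12)$ and $\lambda,\mu\ge16/\eta$.

In that construction, for each $k\ge1$, each point of $\mathbb Z^2$ is with probability $4^{-k}$ the centre of a horizontal rectangle of *generation* $k$. This rectangle has length $\lambda2^k+1$ and width $\mu+1$. Vertical rectangles are placed in the same way, and all choices are independent. We need only the following properties of the field $c$, which are immediate from its definition:

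- $|c|\le\frac12$ everywhere.
- If a horizontal rectangle of generation $k$ meets no vertical rectangle of generation $\ge k$, then $c=-\frac12$ at all its points at distance at least $1$ from its boundary.
- The same holds with the orientations exchanged and the value $+\frac12$.

*Proof of (2) for this field.* Fix $\delta\in(0,1)$. Let $E_k$ be the intersection of two independent events:

1. Some horizontal rectangle of generation $k$ has its centre in $[-\delta2^k,\delta2^k]^2$.
2. No vertical rectangle of generation $\ge k$ meets $[-\lambda2^k,\lambda2^k]^2$.

The first has probability at least $1-e^{-\delta^2}$. The second excludes at most $C2^{k+l}$ centres in each generation $l\ge k$, where $C=C(\lambda,\mu)$. Its probability is therefore at least $\prod_{l\ge k}(1-4^{-l})^{C2^{k+l}}\ge e^{-4C}$.

Thus $\mathbb P(E_k\text{ infinitely often})\ge\inf_k\mathbb P(E_k)>0$. Since $E_k$ depends only on the generations $\ge k$, Kolmogorov's zero–one law shows that this probability is $1$.

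On $E_k$, for large $k$, Lemma 3 applies with $T=2^k$, $L=\lambda T/4$, $R=\mu/4$ and some $|z|\le\delta T$. Hence, almost surely,

$$
\liminf_{\varepsilon\to0}u^\varepsilon(1,0)\le-\frac12+\frac8\lambda+\frac8\mu+2\delta\le-\frac12+\eta+2\delta .
$$

Let $\delta\to0$ along a sequence. The symmetry used at the end of Section 2 gives the other half of (2). ∎

### 3.3. Remarks

**Other viscosities.** Our barriers are convex in $x$. So the proofs are unchanged if $\Delta$ is replaced by $\nu\Delta$ with $0\le\nu\le1$. In particular, the same field (3) is a counterexample for the first-order equation.

**Convergence in probability also fails.** Take $n=2$, $R=K$, $T=KN$ and $L=K^2N$, and choose $M$ with $3K^2e^{K+2-M}\le\frac12$. By (9), the law of large numbers and (6), the hypothesis of Lemma 3 holds for some $|z|\le5N$ with probability bounded below as $N\to\infty$. On this event, $u(T,0)/T\le-\frac12+14/K+3/N$. Taking $K$ large and using symmetry, we see that $u^\varepsilon(1,0)$ does not converge in probability to any constant.

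**Mixing.** The field (3) is ergodic, as the theorem requires, but it is not mixing: a translation along one axis leaves one of the two processes fixed. We do not recover for it the additional mixing estimates proved for the first-order examples in [3, 8].
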